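\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assum}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{exm}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\hSig}{\widehat\Sigma}
\newcommand{\tsig}{\widetilde\sigma}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Minimax Estimation of a Large Idiosyncratic Covariance\\
under Drifting Factor Loadings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate a sparse idiosyncratic covariance matrix in an approximate factor model whose latent loadings may change at every date. The loading paths need not be smooth or piecewise constant, and neither the factors nor the errors need be stationary. Under tail and mixing conditions as in Fan, Liao and Mincheva (2013), we find the minimax rate in the spectral norm, with no logarithmic gap. The instability enters the rate through one number, the mean squared change of a loading over one mixing time. It costs nothing when this number is $O(\sqrt{\log p/T})$. This covers H\"older paths of any exponent above $1/4$, and nearly $\sqrt T$ breaks in each series. The estimator is computable in polynomial time and needs neither the number of factors nor the dates of the changes. For constant loadings, the result sharpens the rate known for the POET estimator, under fewer assumptions. A rate for the time-varying precision matrix is also derived.
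\end{abstract}

\section{Introduction}

Large panels of economic and financial series are strongly correlated, but most of the correlation is often due to a few common factors. Fan, Liao and Mincheva (2013; FLM below) built a covariance estimator on this observation. In the model $y_t=Bf_t+u_t$, with $p$ series and $T$ dates, they take $\Sigma_u=\cov(u_t)=(\sigma_{u,ij})$ to be sparse, as measured by
\[
m_p=\max_{i\le p}\sum_{j\le p}|\sigma_{u,ij}|^q,\qquad q\in[0,1),\quad 0^0=0 .
\]
Their POET estimator removes the leading principal components and thresholds the remainder. By their Theorem 3.1, it estimates $\Sigma_u$ and $\Sigma_u^{-1}$ in the spectral norm at the rate
\begin{equation}\label{flm}
m_p\Big(\sqrt{\frac{\log p}{T}}+\frac1{\sqrt p}\Big)^{1-q}.
\end{equation}
Their Theorem 3.2 gives the same rate for the precision matrix of $y_t$.

These results require strict stationarity, and in particular the same loadings throughout the sample. This is hard to defend over the long periods that make (\ref{flm}) small. We drop the requirement and consider
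\begin{equation}\label{model}
y_t=B_tf_t+u_t,\qquad B_t=(b_{1t},\dots,b_{pt})',\qquad t=1,\dots,T,
\end{equation}
where only $y_t$ is observed. The error covariance $\Sigma_{u,t}=\cov(u_t)$ may also vary, with no regularity in $t$. The target is $\Sigma_u=T^{-1}\sum_t\Sigma_{u,t}$, which is the target of FLM when the errors are stationary.

Our main result is that the minimax rate for $\Sigma_u$ is $m_p\varpi_T^{1-q}$, where
\begin{equation}\label{rate}
\varpi_T=\omega_T+(m_pp)^{-1/(2-q)},\qquad \omega_T=\sqrt{\frac{\log p}{T}}+v_T .
\end{equation}
Here $v_T$ is the mean squared change of a loading over one mixing time, a horizon that is only polylogarithmic in $T$. No further restriction is placed on changes over longer horizons. The last term of $\varpi_T$ is never of larger order than $p^{-1/2}$. It can be replaced by $p^{-1}$ under the bound that FLM impose on the $L_1$-norm of the error covariance.

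Several refinements of (\ref{flm}) keep the loadings fixed. Fan, Liu and Wang (2018) allow heavy tails, and Fan, Yan and Zheng (2024) allow weak factors. Liao (2016) states, for independent sub-Gaussian data and with proofs omitted, that $p^{-1/2}$ can be lowered to $p^{-1}$. The dynamic factor model of Barigozzi, Cho and Owens (2024) admits lagged factors but is still stationary.

For unstable loadings, Bates et al.\ (2013) give conditions under which principal components remain consistent, and Su and Wang (2017) develop local principal component analysis (PCA). Wang et al.\ (2021) and Fan, Wu, Yang and Zhong (2024) estimate large covariance matrices with smooth loadings, at rates that involve a bandwidth. The closest work is X.-B.\ Kong (2018). In a continuous-time model with diffusion-type regularity, he aggregates local PCA estimates. He obtains root-$T$ consistent integrated idiosyncratic volatilities when $p$ is at least of order $\sqrt T$, and also studies sparse matrix estimators. See Jacod and Rosenbaum (2013) for integrated functionals in fixed dimension. Diffusion-type regularity corresponds to the H\"older exponent $1/2$. We show that the true boundary is $1/4$ and determine the rate below it. We also allow breaks, serial dependence, and factors that are merely uncorrelated with the errors.

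The construction uses ideas from semiparametric statistics. Multiplying two residuals fitted on separate samples is the double cross-fitting of Newey and Robins (2018). Removing bias with products of separate sample moments goes back to higher-order influence functions (Robins et al., 2008); see also W.\ Kong and Valiant (2018) and Chang and Kuchibhotla (2026). The exponent $1/4$ is familiar from variance estimation in nonparametric regression (Wang et al., 2008). The difficulty here is that the regressors are latent and the loadings can be trusted only over windows of logarithmic length, while the bias must be polynomially small.

Section 2 constructs the estimator. Section 3 states the upper and lower bounds, and Section 4 discusses their limits. The appendix contains the proofs. We write $\|A\|$, $\|A\|_F$ and $\|A\|_1$ for the spectral norm, the Frobenius norm and the largest absolute column sum, and $e_j$ for the $j$th coordinate vector.

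\section{Regularized Covariance Matrix via Local PCA}

The constants $M,r_1,r_2$ used in this section are those of the assumptions in Section 3.1. We call $\ell_T=\lceil(\log T)^{1/r_2}\rceil$ the mixing time.

\subsection{Local PCA and its bias}

For a window $J$ of consecutive dates, let $S_J=|J|^{-1}\sum_{t\in J}y_ty_t'$. For a positive semidefinite matrix $S=\sum_l\lambda_l\xi_l\xi_l'$, written in its spectral form, put
\[
G(S)=\sum_{l:\,\lambda_l\ge p/(2M)}\lambda_l^{-1}\xi_l\xi_l' .
\]
Then $I-G(S)S$ projects onto the orthogonal complement of the leading principal components.

We first explain the idea informally. A residual for series $j$ has the form $w'y_t$, with $w$ close to $e_j$ and with a small factor exposure $B_t'w$. If $w$ comes from PCA on $h$ dates, the exposure contains noise of order $h^{-1/2}$. Its square adds a bias of order $1/h$ to the residual variance, and this forces long windows. If we multiply two residuals fitted on separate windows, only their \emph{mean} exposures matter. Moreover, when $ES=BB'+\Sigma_u$,
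\[
B'(I-G\,ES)w=(I_K-B'GB)B'w-B'G\Sigma_uw .
\]
The last term is $O(p^{-1/2})$. So each update $w\mapsto(I-GS)w$ with a fresh window contracts the mean exposure, however noisy that window is.

We use updates at two scales. About $\log T$ updates on longer windows make the bias polynomially small. They may fail near a change in the loadings, so their output is discarded when it is too large. A fixed number of updates on short windows then reduces the effect of such failures.

\subsection{Two residual series}

Let $\kappa=1+2/r_1+1/r_2$, and set
\[
\ell=\lceil(41M)^{1/r_2}\rceil\,\ell_T,\quad d=\lceil4(5\kappa+1)r_2\rceil,\quad
N=\lceil(\log T)^{5\kappa}\rceil,\quad D=\lceil\log T\rceil .
\]
Divide time into the blocks $I_k=\{(k-1)\ell+1,\dots,k\ell\}$. Fix $k$ and go backwards in time from $I_k$.
\begin{enumerate}
\item The \emph{short windows} are $I_{k-2a}$ for $a=0,\dots,2d+1$. Let $S_a=S_{I_{k-2a}}$ and $G_S=G(S_{2d+1})$.
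\item Before these, alternate a gap of $N$ dates and a \emph{long window} of $N$ dates, $2D+1$ times. Let $L_1,\dots,L_{2D+1}$ be the matrices $S_J$ of the long windows, the most recent first, and let $G_L=G(L_{2D+1})$.
\end{enumerate}
The short windows span $n_S=(4d+3)\ell$ dates, and all the windows span $n_L=n_S+2N(2D+1)$ dates. For $\nu=1,2$ define
\begin{align*}
R^\nu&=(I-G_SS_\nu)(I-G_SS_{\nu+2})\cdots(I-G_SS_{\nu+2d-2}),\\
W^\nu&=(I-G_LL_\nu)(I-G_LL_{\nu+2})\cdots(I-G_LL_{\nu+2D-2}).
\end{align*}
Let $w_j^\nu=W^\nu e_j$ if $\|W^\nu e_j-e_j\|\le12M^3/\sqrt p$, and let $w_j^\nu=e_j$ otherwise. The two residuals of series $j$ at a date $t\in I_k$ are $y_t'R^\nu w_j^\nu$, $\nu=1,2$. Their cross moments on the block are
\[
Z_{k,ij}=(R^1w_i^1)'S_0(R^2w_j^2).
\]
Let $\psi$ be the projection of the real line onto $[-T^{1/10},T^{1/10}]$. The pilot estimator is
\begin{equation}\label{pilot}
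\tsig_{ij}=\frac1{2n}\sum_k\{\psi(Z_{k,ij})+\psi(Z_{k,ji})\},
\end{equation}
where the sum runs over the $n$ values of $k$ with $n_L\le k\ell\le T$. If every window were the whole sample and nothing were discarded, $(Z_{k,ij})$ would be the principal orthogonal complement of FLM.

\subsection{Thresholding}

A few rows of (\ref{pilot}) can be less accurate than the rest, so we refine hard thresholding slightly. Fix $\tau>0$ and $g\ge0$, and let $\mathcal G=\{(i,j):i\ne j,\ |\tsig_{ij}|>2\tau\}$. Solve the following linear program in $(\theta_{ij})_{(i,j)\in\mathcal G}$, where the sums run over $\{i:(i,j)\in\mathcal G\}$:
\begin{equation}\label{lp}
\begin{split}
&\text{minimize }\ \max_j\sum_i(1-\theta_{ij}-\theta_{ji})\\
&\text{subject to }\ \theta_{ij}\ge0,\quad\theta_{ij}+\theta_{ji}\le1,\quad
\max_j\sum_i\theta_{ij}(|\tsig_{ij}|-2\tau)^2\le g^2 .
\end{split}
\end{equation}
The estimator $\hSig_u$ keeps the diagonal of $(\tsig_{ij})$ and those entries in $\mathcal G$ with $\max(\theta_{ij},\theta_{ji})<1/3$. All its other entries are zero. Thus each column has a budget $g^2$ for removing entries that exceed the threshold. For $g=0$ this is the hard thresholding of Bickel and Levina (2008).

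\section{Asymptotic Properties}

\subsection{Assumptions}

The constants $M\ge1$, $r_1,r_2>0$, $q$ and $K=\dim(f_t)$ are fixed, and $p,T\to\infty$. The loadings are nonrandom. Loadings that are independent of $\{f_t,u_t\}$ are covered by conditioning.

\begin{assum}\label{a1}
For all $i$ and $t$, $\|b_{it}\|\le M$, and every nonzero eigenvalue of $B_t'B_t$ is at least $p/M$.
\end{assum}

\begin{assum}\label{a2}
For all $t$:
(i) $f_t$ and $u_t$ have mean zero, $Ef_tf_t'=I_K$ and $Eu_tf_t'=0$;
(ii) $\|\Sigma_{u,t}\|\le M$ and $\lambda_{\min}(\Sigma_u)\ge1/M$;
(iii) each coordinate $x$ of $f_t$ or $u_t$ satisfies $P(|x|>s)\le M\exp(-s^{r_1}/M)$ for $s>0$.
\end{assum}

Let $\cF_t=\sigma\{(f_s,u_s):s\le t\}$. Let $\alpha(h)$ be the supremum of $|P(A\cap A')-P(A)P(A')|$ over $t$, $A\in\cF_t$ and $A'\in\sigma\{(f_s,u_s):s\ge t+h\}$.

\begin{assum}\label{a3}
$\alpha(h)\le M\exp(-h^{r_2}/M)$ for all $h\ge1$.
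\end{assum}

The last assumption only gives a name to the drift.

\begin{assum}\label{a4}
$V(\ell_T)\le v_T\le1$, where
\[
V(h)=\max_{i\le p}\ \max_{h'\le h}\ \frac1T\sum_{t\le T-h'}\|b_{i,t+h'}-b_{it}\|^2 .
\]
\end{assum}

\begin{remark}
The assumptions of FLM imply Assumptions \ref{a1}--\ref{a4} with $v_T=0$; our $r_2$ is their $r_3$. We do not use their stationarity, their lower bound on $\var(u_{it}u_{jt})$, their cross-sectional moment conditions 3.4(ii)--(iii), or their condition $T=o(p^2)$. The rank of $B_t$ may change with $t$.
\end{remark}

\subsection{Convergence of the idiosyncratic covariance}

We begin with the pilot estimator. The growth condition below is weaker than that of FLM, which implies $(\log p)^{1+2/r_2}=o(T^{1/3})$.

\begin{prop}\label{p1}
Suppose that Assumptions \ref{a1}--\ref{a4} hold and $(\log p)^{1+2/r_2}\le T^{3/4}$. There are a constant $C$ and nonrandom numbers $A_{ij}\ge0$ with $\max_j\sum_iA_{ij}^2\le C/p$ such that, for large $p$ and $T$ and with probability at least $1-Cp^{-2}$,
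\[
|\tsig_{ij}-\sigma_{u,ij}|\le C\omega_T+A_{ij}+A_{ji}\qquad\text{for all }i,j .
\]
If $\max_t\|\Sigma_{u,t}\|_1\le M$, then also $\max_{i,j}A_{ij}\le C/p$.
\end{prop}

\begin{thm}\label{t1}
Under the conditions of Proposition \ref{p1}, let $C_1$ be a sufficiently large constant. The following bounds hold with probability approaching one, uniformly over the models that satisfy these conditions.

(i) With $\tau=C_1\omega_T$ and $g=C_1/\sqrt p$,
\[
\|\hSig_u-\Sigma_u\|\le Cm_p\Big(\sqrt{\frac{\log p}{T}}+v_T+(m_pp)^{-1/(2-q)}\Big)^{1-q}.
\]

(ii) If $\max_t\|\Sigma_{u,t}\|_1\le M$, then with $\tau=C_1(\omega_T+1/p)$ and $g=0$,
\[
\|\hSig_u-\Sigma_u\|\le Cm_p\Big(\sqrt{\frac{\log p}{T}}+v_T+\frac1p\Big)^{1-q}.
\]
In either case, if the bound tends to zero, then $\hSig_u$ is positive definite and $\|\hSig_u^{-1}-\Sigma_u^{-1}\|$ satisfies a bound of the same order.
\end{thm}

In the setting of FLM, part (ii) gives (\ref{flm}) with $p^{-1}$ in place of $p^{-1/2}$. Neither part uses $K$, $m_p$ or $q$. The drift $v_T$ is needed only in the threshold, and only when it exceeds $\sqrt{\log p/T}$.

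\begin{exm}
In each of the following cases $v_T=O(\sqrt{\log p/T})$, so the drift does not affect the rate.
\begin{enumerate}
\item The paths satisfy
\begin{equation}\label{holder}
\|b_{it}-b_{is}\|\le M(|t-s|/T)^\beta
\end{equation}
with $\beta>1/4$. For any $\beta\in(0,1]$ one may take $v_T=M^2(\ell_T/T)^{2\beta}$.
\item Each path is piecewise constant with $O(\sqrt{T\log p}/\ell_T)$ breaks. The break dates are arbitrary and may differ across series.
\item All one-step changes are $O(T^{-1/4}/\ell_T)$. The loadings can then be completely renewed every $T^{1/4}\ell_T$ dates.
\end{enumerate}
\end{exm}

\subsection{Optimality}

Let $\mathcal P(m,v)$ be the class of models with $K=1$ and $m_p\le m$ that satisfy Assumptions \ref{a1}--\ref{a4} with $v_T=v$. Define $\omega$ and $\varpi$ by (\ref{rate}), with $(m,v)$ in place of $(m_p,v_T)$.

\begin{thm}\label{t2}
Let $r_1\le2$ and $c_0\in(0,1/2)$, and let $M$ be sufficiently large. Suppose that $m\ge4$, $m\varpi^{1-q}\le1$ and $m\varpi^{-q}\le p^{1/2-c_0}$.

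(i) If $v\ge1/T$, there is $c>0$ such that, for large $p$ and $T$,
\[
\inf_{\hSig}\ \sup_{\mathcal P(m,v)}P\big(\|\hSig-\Sigma_u\|\ge c\,m\varpi^{1-q}\big)\ge1/8 .
\]

(ii) The same bound holds over the models that satisfy (\ref{holder}) instead of Assumption \ref{a4}, with $v=(\ell_T/T)^{2\beta}$, provided that $m\varpi^{1-q}\le T^{-c_0}$.

(iii) Parts (i) and (ii) remain true over the subclasses with stationary $\{f_t,u_t\}$ and $\|\Sigma_u\|_1\le M$, if $\varpi$ is replaced by $\omega$ throughout.
\end{thm}

\begin{remark}
\begin{enumerate}
\item All three terms in Theorem \ref{t1}(i) are therefore necessary. Theorem \ref{t1}(ii) is optimal whenever $1/p=O(\omega_T)$.
\item By part (ii), the horizon $\ell_T$ is not an artifact of the method. For $\beta<1/4$ the cost of H\"older drift is exactly of order $\{(\log T)^{1/r_2}/T\}^{2\beta}$, including the logarithm.
\item The quantity $m\varpi^{-q}$ is the effective number of nonzero entries in a row. Its restriction is of the kind used by Cai and Zhou (2012). It follows from $m\varpi^{1-q}\le1$, for a suitable $c_0$, when $p\ge T^{1+\epsilon}$ with $\epsilon>0$ fixed.
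\end{enumerate}
\end{remark}

\subsection{Convergence of the precision matrix}

Suppose now that $\Sigma_{u,t}=\Sigma_u$ and that every $B_t$ has the known rank $K$. The covariance of $y_t$ is $\Sigma_t=B_tB_t'+\Sigma_u$. Let $J_t$ be a window of $h$ dates that contains $t$. Let $\hSig_t$ be the sum of $\hSig_u$ and the best rank-$K$ approximation of $S_{J_t}$.

\begin{thm}\label{t3}
Under the conditions of either part of Theorem \ref{t1}, let $\epsilon_T$ be its bound, and suppose that $\epsilon_T\to0$. Then
\[
\frac1T\sum_{t=1}^T\|\hSig_t^{-1}-\Sigma_t^{-1}\|=O_p\big(\epsilon_T+h^{-1/2}+V(h)^{1/2}\big).
\]
\end{thm}

For constant loadings, $h=T$ gives the rate $\epsilon_T$, which sharpens the precision bound in Theorem 3.2 of FLM. Under (\ref{holder}), the best $h$ adds $T^{-\beta/(2\beta+1)}$. This cost of tracking the loadings does not involve $m_p$, $q$ or $\log p$.

\section{Conclusion and Discussion}

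A sparse idiosyncratic covariance can be estimated at the rate for independent, factor-free data even when the latent loadings are very unstable. The price of instability is the mean squared drift over one mixing time, and no estimator can avoid it.

The results have limits. Active factors must be pervasive at every date, and the loadings may not react to past shocks. We do not claim that the term $1/p$ in Theorem \ref{t1}(ii) is optimal, and we give no lower bound for Theorem \ref{t3}. We do not treat the two other norms in Theorem 3.2 of FLM. Finally, the window lengths depend on $M,r_1,r_2$ and were chosen for the proofs. Their practical choice has not been studied.

\newpage
\begin{center}{\Large\bf APPENDIX}\end{center}
\appendix

\section{Estimating a sparse covariance from a contaminated pilot}

\begin{lem}\label{lA}
Let $\Sigma_u=(\sigma_{ij})$ satisfy $m_p\le m$. Suppose that $|\tsig_{ij}-\sigma_{ij}|\le\tau+A_{ij}+A_{ji}$, where $A_{ij}\ge0$ and each column of $A$ has Euclidean norm at most $g/4$. Put $\lambda=\max\{\tau,(g^2/(4m))^{1/(2-q)}\}$. Then $\|\hSig_u-\Sigma_u\|\le29(\lambda+m\lambda^{1-q})$.
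\end{lem}

\begin{proof}
Let $s=1+m\lambda^{-q}$ and $H_{ij}=|\tsig_{ij}|-2\tau$. We first find a feasible point of (\ref{lp}). If $|\sigma_{ij}|>\lambda$, set $\theta_{ij}=\theta_{ji}=0$. Otherwise order the pair so that $A_{ij}\ge A_{ji}$, and set $\theta_{ij}=1$ and $\theta_{ji}=0$. When $\theta_{ij}=1$ we have $H_{ij}\le(|\sigma_{ij}|-\tau)_++2A_{ij}$. Also
\[
\sum_i(|\sigma_{ij}|-\tau)_+^2\,I(|\sigma_{ij}|\le\lambda)\le g^2/4,
\]
because the sum vanishes if $\lambda=\tau$ and is otherwise at most $m\lambda^{2-q}=g^2/4$. So the point is feasible, and the optimal value is at most $m\lambda^{-q}$.

Now let $\theta$ be optimal. Each retained off-diagonal entry contributes more than $1/3$ to its column in the objective, so at most $3s$ entries are retained in each column. Put $\widetilde A_{ij}=A_{ij}+H_{ij}I(\theta_{ij}\ge1/3)$ on $\mathcal G$, and $\widetilde A_{ij}=A_{ij}$ elsewhere. The columns of $\widetilde A$ have norm at most $g/4+\sqrt3g\le2g$. Every entry of $\hSig_u-\Sigma_u$, retained or not, is at most $3\tau+\widetilde A_{ij}+\widetilde A_{ji}$ in absolute value.

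Let $\Omega$ consist of the retained entries and those with $|\sigma_{ij}|>\lambda$. It is symmetric and has at most $4s$ entries in each row. For any vector $x$, the Cauchy--Schwarz inequality gives
\[
\sum_i\Big(\sum_{j:(i,j)\in\Omega}\widetilde A_{ij}x_j\Big)^2\le4s\sum_{i,j}\widetilde A_{ij}^2x_j^2\le16sg^2\|x\|^2 .
\]
Hence the error on $\Omega$ has spectral norm at most $12s\tau+8\sqrt s\,g$. This is at most $28s\lambda$, since $g^2\le4s\lambda^2$. Outside $\Omega$, the absolute row sums of the error are at most $m\lambda^{1-q}$.
\end{proof}

\section{Proofs for Section 3}

Throughout, $p$ and $T$ are large, and $C$ depends only on the fixed constants. We write $|X|_r=(E|X|^r)^{1/r}$, and a bar denotes an expectation. The choices in Section 2.2 give
\begin{equation}\label{tuning}
\alpha(\ell)\le T^{-40},\qquad \alpha(N)\le e^{-(\log T)^2},\qquad n_L\le C(\log T)^{5\kappa+1},\qquad \ell^{d}\ge n_L^3 .
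\end{equation}

\subsection{Preliminary lemmas}

By Lemma 2.1 of McLeish (1975), any function $X$ of $\{(f_s,u_s):s\ge t+h\}$ satisfies
\begin{equation}\label{mcleish}
|E(X\mid\cF_t)-EX|_r\le6\,\alpha(h)^{1/(2r)}|X|_{2r}.
\end{equation}

\begin{lem}\label{l1}
For $r\ge2$ and any window $J$, each entry of $S_J$ has $L^r$ norm at most $Cr^\kappa$, and each entry of $S_J-\bar S_J$ has $L^r$ norm at most $Cr^\kappa|J|^{-1/2}$. The latter bound also holds for $p^{-1}\|S_J-\bar S_J\|_F$ and $p^{-1/2}\|(S_J-\bar S_J)e_l\|$.
\end{lem}

\begin{proof}
The tail condition gives $|y_{lt}y_{l't}|_{2r}\le Cr^{2/r_1}$, which proves the first claim. Let $\zeta_t=y_{lt}y_{l't}-Ey_{lt}y_{l't}$ and $\pi_s=E(\cdot\mid\cF_s)-E(\cdot\mid\cF_{s-1})$, with $\cF_s$ trivial for $s\le0$. Then $\zeta_t=\sum_{h\ge0}\pi_{t-h}\zeta_t$. By (\ref{mcleish}), with $\alpha(0)=1$,
\[
|\pi_{t-h}\zeta_t|_r\le Cr^{2/r_1}\alpha(h)^{1/(2r)} .
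\]
For fixed $h$ these variables are martingale differences in $t$. Martingale differences $X_t$ satisfy $|\sum X_t|_r\le r(\sum|X_t|_r^2)^{1/2}$ (Burkholder, 1988). Summing over $h$ and using $\sum_h\alpha(h)^{1/(2r)}\le Cr^{1/r_2}$ proves the second claim. The last claim follows from Minkowski's inequality.
\end{proof}

For a random matrix or column vector $A$, let $[A]_r=\max_{l'}\sum_l|A_{ll'}|_r$. By H\"older's inequality, $[A_1\cdots A_b]_r\le\prod_a[A_a]_{br}$. Since $G(S)=S^{1/2}G(S)^2S^{1/2}$,
\begin{equation}\label{G}
\|G(S)\|\le2M/p,\qquad |G(S)_{ll'}|\le(2M/p)^2(S_{ll}S_{l'l'})^{1/2}.
\end{equation}
Consequently, for any windows $J,J'$, and for $S$ equal to $S_{J'}$ or $\bar S_{J'}$,
\begin{equation}\label{calc}
[G(S_J)]_r\le Cr^\kappa/p,\qquad |(G(S_J)S)_{ll'}|_r\le Cr^{2\kappa}/p,\qquad [I-G(S_J)S]_r\le Cr^{2\kappa}.
\end{equation}

\begin{lem}\label{l2}
Let $B$ satisfy Assumption \ref{a1}, let $S$ be positive semidefinite, and put $\eta=\min\{1,\|S-BB'\|/p\}$. For any matrix $\Sigma$ and vector $w$,
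\[
\|B'(I-G(S)\Sigma)w\|\le C\eta\|B'w\|+Cp^{-1/2}\|(\Sigma-BB')w\|,
\]
where $C$ depends only on $M$.
\end{lem}

\begin{proof}
Write $G=G(S)$ and $\Gamma=BB'$. Then
\[
B'(I-G\Sigma)w=(I_K-B'GB)B'w-B'G(\Sigma-\Gamma)w .
\]
We have $\|B'G\|\le Cp^{-1/2}$ and $\|B'GB\|\le C$. It remains to treat the first term when $\eta<1/(2M)$. By Weyl's theorem, the eigenvalues of $S$ below $p/(2M)$ are then at most $\eta p$. Thus $\|S-SGS\|\le\eta p$, and so $\|\Gamma-\Gamma G\Gamma\|\le C\eta p$. Now $\Gamma-\Gamma G\Gamma=B(I_K-B'GB)B'$, and the nonzero singular values of $B$ are at least $\sqrt{p/M}$. Hence $I_K-B'GB$ has norm at most $C\eta$ on the range of $B'$, which it preserves.
\end{proof}

\subsection{Analysis of one block}

Fix $i,j$ and write $Z_k=Z_{k,ij}$. Let $R_0^\nu$ and $W_0^\nu$ be $R^\nu$ and $W^\nu$ with each $S_a$ and $L_a$ replaced by its mean, while $G_S$ and $G_L$ are left random. Put $z_l^\nu=R_0^\nu w_l^\nu$.

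\begin{lem}\label{l3}
(i) $\|z_l^\nu-e_l\|\le Cp^{-1/2}$, and each coordinate of $z_l^\nu-e_l$ has $L^r$ norm at most $C_r/p$.

(ii) $|Z_k|_r\le C_r$, and
\[
Z_k=(z_i^1)'\bar S_0z_j^2+\sum_{a=0}^{2d}\Delta_{k,a}.
\]
Here $\Delta_{k,a}$ is $\cF_{(k-2a)\ell}$-measurable, $|\Delta_{k,a}|_4\le C\ell^{-1/2}$, and $|E(\Delta_{k,a}\mid\cF_{(k-2a-2)\ell})|_2\le CT^{-5}$.
\end{lem}

\begin{proof}
(i) If $\|w-e_l\|\le Cp^{-1/2}$, then $\|\bar S_aw\|\le C\sqrt p$, so $\|G_S\bar S_aw\|\le Cp^{-1/2}$. As $d$ is fixed, this proves the first claim. The vector $w_l^\nu-e_l$ lies in the range of $G_L$, and the projection onto this range is at most $(2M/p)L_{2D+1}$. Its $l'$th coordinate is therefore at most $Cp^{-1}(L_{2D+1})_{l'l'}^{1/2}$ in absolute value. By (\ref{calc}), each of the $d$ further updates adds $O(1/p)$ in $L^r$ to every coordinate, whether it uses $S_a$ or $\bar S_a$.

(ii) The preceding argument gives $[R^\nu w_l^\nu]_r\le C_r$, and hence $|Z_k|_r\le C_r$. Replace $S_0,S_1,\dots,S_{2d}$ in $Z_k$ by their means, in this order, and let $\Delta_{k,a}$ be the decrease at step $a$. Since $Z_k$ is affine in each of these matrices,
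\[
\Delta_{k,a}=x'(S_a-\bar S_a)\tilde x,
\]
where $x$ and $\tilde x$ depend only on older windows. For $a=0$, both vectors are of the form treated above. For $a\ge1$, one of them is a partial product applied to $w_i^1$ or $w_j^2$. The other is $G_S$ times a vector whose coordinates are bounded in every $L^r$. In all cases $[x]_r+[\tilde x]_r\le C_r$. The two bounds now follow by applying Lemma \ref{l1} and (\ref{mcleish}), with $r=4$ in the latter, to each entry of $S_a-\bar S_a$.
\end{proof}

We next localize the drift. Let
\[
\rho(s,t)^2=\|b_{is}-b_{it}\|^2+\|b_{js}-b_{jt}\|^2+p^{-1}\|B_s-B_t\|_F^2 .
\]
The triangle inequality gives $\sum_t\rho(t,t+h)^2\le3\lceil h/\ell_T\rceil^2Tv_T$. Define
\[
\delta_k^2=\min_{t\in I_k}\Big\{\frac1\ell\sum_{s:|s-t|\le n_S}\rho(s,t)^2+\frac1{n_L^3}\sum_{s:|s-t|\le n_L}\rho(s,t)^2\Big\},
\]
and let $t_k$ attain the minimum. Then
\begin{equation}\label{delta}
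\delta_k\le C,\qquad n^{-1}\sum_k\delta_k^2\le Cv_T .
\end{equation}
Write $\bar S_0=\Gamma_k+U_k$, where $\Gamma_k$ and $U_k$ are the averages of $B_tB_t'$ and $\Sigma_{u,t}$ over $I_k$. The next lemma is the main step of the proof.

\begin{lem}\label{l4}
Let $F_k=(z_i^1)'\Gamma_kz_j^2$. Then
\[
|F_k|_2\le C(n_L^{-3}+\delta_k^2+p^{-1}),\qquad |EF_k|\le C(\delta_k^2+p^{-1}+T^{-1}).
\]
\end{lem}

\begin{proof}
Put $B=B_{t_k}$. Call $w$ \emph{admissible} if it lies within $Cp^{-1/2}$ of $e_i$ or $e_j$. For such $w$, $\|B'w\|\le C$ and $\|B_s'w\|\le\|B'w\|+C\rho(s,t_k)$. Suppose that the root mean square of $\rho(s,t_k)$ over $s\in J$ is at most $\epsilon$. Since $B_sB_s'-BB'=(B_s-B)B_s'+B(B_s-B)'$,
\begin{equation}\label{window}
\|\bar S_J-BB'\|\le M+2Mp\epsilon,\qquad \|(\bar S_J-BB')w\|\le C(1+\sqrt p\,\epsilon).
\end{equation}
We may take $\epsilon=\delta_k$ for the short windows and $\epsilon=n_L^{3/2}\delta_k$ for the long ones.

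\emph{Step 1: the short windows.} Let $X=p^{-1}\|S_{2d+1}-\bar S_{2d+1}\|_F$. Apply Lemma \ref{l2} $d$ times with $S=S_{2d+1}$, so that $\eta\le\min\{1,X+C\delta_k+M/p\}$. For admissible $w$ this gives
\[
\|B'R_0^\nu w\|\le C(X^d\|B'w\|+\delta_k+p^{-1/2}).
\]
Let $Y=(R_0^1)'\Gamma_kR_0^2$, which is a function of $S_{2d+1}$ alone. For admissible $w$ and $\tilde w$ we obtain
\begin{equation}\label{key}
|w'Y\tilde w|\le C\big\{X^{2d}(\|B'w\|^2+\|B'\tilde w\|^2)+\delta_k^2+p^{-1}\big\}.
\end{equation}
By Lemma \ref{l1} and (\ref{tuning}), $|X^{2d}|_2\le C\ell^{-d}\le Cn_L^{-3}$. As $F_k=(w_i^1)'Yw_j^2$, the first claim follows. It implies the second claim when $n_L^{3/2}\delta_k>c_1$, where $c_1\le1/(32M^2)$ is a small constant fixed below. We therefore assume that $n_L^{3/2}\delta_k\le c_1$.

\emph{Step 2: the long windows.} Let $\mathcal E$ be the event that $\|L_a-\bar L_a\|_F\le c_1p$ and $\|(L_a-\bar L_a)e_l\|\le\sqrt p$ for all $a$ and $l\in\{i,j\}$. Lemma \ref{l1} with $r=(\log T)^2$ gives $P(\mathcal E^c)\le e^{-(\log T)^2}$.

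On $\mathcal E$ we have $\|L_a-BB'\|\le4Mc_1p$ and $\|L_ae_l\|\le3M^2\sqrt p$. For $x$ in the range of $G_L$,
\[
(I-G_LL_a)(e_l+x)-e_l=G_L(L_{2D+1}-L_a)x-G_LL_ae_l .
\]
The right side lies in the same range and has norm at most $\|x\|/2+6M^3/\sqrt p$. By induction, every partial product applied to $e_l$ stays within $12M^3/\sqrt p$ of $e_l$. In particular, $w_l^\nu=W^\nu e_l$ on $\mathcal E$.

The same induction applies to $W_0^\nu$. Choose $c_1$ so that the factor $C\eta$ in Lemma \ref{l2} is at most $1/2$ when $\eta\le4Mc_1$. Then that lemma and (\ref{window}) give, on $\mathcal E$,
\begin{equation}\label{long}
\|B'W_0^\nu e_l\|\le C(2^{-D}+n_L^{3/2}\delta_k+p^{-1/2}),\qquad l\in\{i,j\}.
\end{equation}

\emph{Step 3: the mean.} By (\ref{calc}), the entries of $Y$ are bounded in every $L^r$. Also, for fixed $r$, a product $A$ of at most $D$ factors $I-G_LL_a$ or $I-G_L\bar L_a$ satisfies
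\begin{equation}\label{crude}
[A]_r\le\{C(rD)^{2\kappa}\}^D\le\exp(C_r\log T\log\log T).
\end{equation}
We claim that, up to errors of order $T^{-5}$,
\[
EF_k\approx E(w_i^1)'\bar Yw_j^2\approx E(W^1e_i)'\bar YW^2e_j\approx E(W_0^1e_i)'\bar YW_0^2e_j .
\]
The first relation follows from (\ref{mcleish}) applied to the entries of $Y$, because $[w_l^\nu]_4\le C$ and a gap of $N$ dates separates the long windows from the short ones. In the second, the two random variables agree on $\mathcal E$, and $P(\mathcal E^c)^{1/2}$ times any fixed power of the bound (\ref{crude}) is $O(T^{-5})$. For the third, replace $L_1,\dots,L_{2D}$ by their means in this order, as in Lemma \ref{l3}. Each replacement changes the expectation by at most $\alpha(N)^{1/8}$ times a fixed power of the bound (\ref{crude}).

In the last expectation, $\mathcal E^c$ again contributes $O(T^{-5})$. On $\mathcal E$, both vectors are admissible. Take the expectation of (\ref{key}) with $w$ and $\tilde w$ held fixed, and then substitute these vectors. By (\ref{long}),
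\[
|(W_0^1e_i)'\bar YW_0^2e_j|\le C\big\{n_L^{-3}(4^{-D}+n_L^3\delta_k^2+p^{-1})+\delta_k^2+p^{-1}\big\}\quad\text{on }\mathcal E.
\]
Since $4^{-D}\le1/T$, the proof is complete.
\end{proof}

\subsection{Proofs of Proposition \ref{p1} and Theorem \ref{t1}}

\begin{proof}[Proof of Proposition \ref{p1}]
\emph{Bias.} Put $x_l^\nu=e_l-z_l^\nu$, which depends on $k$ but not on the pair $(i,j)$. By Lemma \ref{l3}(i),
\begin{equation}\label{upart}
(z_i^1)'U_kz_j^2=U_{k,ij}-e_i'U_kx_j^2-e_j'U_kx_i^1+O(1/p).
\end{equation}
Define
\[
A_{ij}=\sum_{\nu=1}^2\Big|\frac1n\sum_ke_i'U_k\,Ex_j^\nu\Big| .
\]
By the same lemma, the columns of $A$ have norm at most $Cp^{-1/2}$, and $A_{ij}\le C/p$ if $\max_t\|\Sigma_{u,t}\|_1\le M$. The blocks in (\ref{pilot}) omit $O(n_L)$ dates. Lemmas \ref{l3} and \ref{l4}, together with (\ref{delta}), therefore give
\begin{equation}\label{bias}
\Big|\frac1n\sum_kEZ_k-\sigma_{u,ij}\Big|\le A_{ij}+A_{ji}+C\Big(v_T+\frac1p+\frac{n_L}T\Big).
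\end{equation}

\emph{Variance.} By Lemma \ref{l3}(ii), $|E\Delta_{k,a}\Delta_{k',a}|\le CT^{-5}$ for $|k-k'|\ge2$. By Lemma \ref{l4} and (\ref{upart}), the remaining term $(z_i^1)'\bar S_0z_j^2$ has variance at most $C(n_L^{-6}+\delta_k^2+1/p)$. By (\ref{mcleish}), two such terms have covariance $O(T^{-5})$ when $|k-k'|>n_L$. Hence, for any set $\mathcal K$ of blocks,
\begin{equation}\label{variance}
\var\Big(\sum_{k\in\mathcal K}Z_k\Big)\le C\sum_{k\in\mathcal K}\big\{\ell^{-1}+n_L(\delta_k^2+p^{-1})\big\}.
\end{equation}
Since $|Z_k|_{42}\le C$, we have $|Z_k-\psi(Z_k)|_2\le CT^{-2}$. So (\ref{bias}) and (\ref{variance}) also hold for $\psi(Z_k)$.

\emph{Concentration.} Let $r=2\lceil2\log p\rceil$, and choose $h_0\le C(r\log T)^{1/r_2}$ with $4r\alpha(h_0)T^{2r}\le1$. Split the blocks into consecutive groups of $Q=\lceil(n_L+h_0)/\ell\rceil$, and sum $\psi(Z_k)-E\psi(Z_k)$ within each group. The odd-numbered group sums use sets of dates at least $h_0$ apart, and their sup norms add up to at most $T^2$.

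Expand the $r$th power of their total. Factor the expectation of each monomial one group at a time, using $|\cov(X,X')|\le4\alpha(h_0)|X|_\infty|X'|_\infty$. This shows that the $r$th moment is within $1$ of its value for independent group sums. The even-numbered groups are treated in the same way. Bernstein's moment inequality, (\ref{variance}) and $n\asymp T/\ell$ now yield
\[
\Big|\frac1n\sum_k\{\psi(Z_k)-E\psi(Z_k)\}\Big|_r
\le C\bigg\{\sqrt{\frac rT}+\sqrt{\frac{rn_L\ell}T\Big(v_T+\frac1p\Big)}+\frac{rQ\ell\,T^{1/10}}T\bigg\}.
\]
The middle term is at most $v_T+1/p+rn_L\ell/T$. Both $rn_L\ell/T$ and the last term are $O(\sqrt{r/T})$, because $r^{1/2+1/r_2}\le CT^{3/8}$. So the right side is at most $C(\omega_T+1/p)$.

By Markov's inequality, the deviation exceeds $e$ times this bound with probability at most $p^{-4}$. Take a union bound over $(i,j)$ and add (\ref{bias}). Finally, absorb the term $C/p$ into $A_{ij}$, which preserves both properties of $A$.
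\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Apply Lemma \ref{lA} on the event of Proposition \ref{p1}. In part (i), $\lambda\asymp\varpi_T$. In part (ii), absorb $A_{ij}+A_{ji}$ into $\tau$, so that $\lambda=\tau$. In both cases $\lambda\le Cm_p\lambda^{1-q}$, since $\lambda\le C$ and $m_p\ge1/M$. The last claim follows from $\lambda_{\min}(\Sigma_u)\ge1/M$ and $\hSig_u^{-1}-\Sigma_u^{-1}=\hSig_u^{-1}(\Sigma_u-\hSig_u)\Sigma_u^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Let $s=\lfloor m\varpi^{-q}/4\rfloor$. Then $s\ge1$, $s\varpi\le1/4$ and $s\varpi\ge m\varpi^{1-q}/8$. Each $\Sigma_u$ below has diagonal entries at most $2$. Each of its rows has at most $2s$ other nonzero entries, all of size at most $\varpi$. Hence $m_p\le2+m/2\le m$. The factors are always independent standard normal variables. One of the three terms of $\varpi$ is at least $\varpi/3$, and we treat the three cases in turn.

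\medskip\noindent\emph{Case 1: $\sqrt{\log p/T}\ge\varpi/3$.} We use the construction of Cai and Zhou (2012), with a proof that does not require $p>T$. Take $b_{it}=1$ and i.i.d.\ Gaussian errors, independent of the factors. We may suppose that the errors are observed.

Let $p_1=\lfloor p/2\rfloor$ and $\epsilon^2=c_0\log p/(4T)$. Draw $\Lambda$ uniformly from the $p_1\times p_1$ zero--one matrices with row sums $s$ and column sums at most $2s$. Independently, draw $\gamma$ uniformly from $\{0,1\}^{p_1}$. Put $H=\mathrm{diag}(\gamma)\Lambda$ and
\[
\Sigma_u=\begin{pmatrix}I&\epsilon H\\ \epsilon H'&I\end{pmatrix},
\]
adding one independent coordinate if $p$ is odd. Its eigenvalues lie in $[1/2,3/2]$.

Fix $i$, and condition on the other rows of $\Lambda$ and the other entries of $\gamma$. The support $\mathcal S$ of row $i$ is uniform among the $s$-subsets of the columns that are not yet full. There are at least $p_1/2$ such columns. Let $P_0$ and $P_{\mathcal S}$ be the laws of the sample when $\gamma_i=0$ and $\gamma_i=1$.

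Centered normal densities $\varphi_a$ with covariances $\Sigma_0+\Delta_a$, where $\Delta_0=0$, satisfy $\int\varphi_1\varphi_2/\varphi_0=\det(I-\Sigma_0^{-1}\Delta_1\Sigma_0^{-1}\Delta_2)^{-1/2}$ when the integral is finite. Here this gives
\[
\int\frac{dP_{\mathcal S}\,dP_{\mathcal S'}}{dP_0}=(1-\epsilon^2\one_{\mathcal S}'\Theta\one_{\mathcal S'})^{-T},\qquad \Theta=(I-\epsilon^2H_{-i}'H_{-i})^{-1},
\]
where $H_{-i}$ omits row $i$. Since $2s^2\epsilon^2\le1/8$, the matrix $\Theta$ has nonnegative entries and row sums at most $2$. So $x=\Theta\one_{\mathcal S}$ has entries in $[0,2]$ with total at most $2s$, and the integral is at most $\exp(2T\epsilon^2\sum_{l\in\mathcal S'}x_l)$.

The mean of a convex function of a sample sum does not decrease when we sample with replacement instead of without (Hoeffding, 1963, Theorem 4). Also $e^{2T\epsilon^2x_l}\le1+x_le^{4T\epsilon^2}/2$. The average of the integral over $\mathcal S'$ is therefore at most
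\[
(1+2sp^{c_0}/p_1)^s\le\exp(Cp^{-c_0})\to1 .
\]
Thus the $\chi^2$ distance from the mixture of the $P_{\mathcal S}$ to $P_0$ tends to zero, and any estimator of $\gamma_i$ errs with probability at least $1/4$.

Given $\hSig$, set $\widehat\gamma_i=1$ if row $i$ of its upper right block has sum above $s\epsilon/2$, and $\widehat\gamma_i=0$ otherwise. The fraction of errors has mean at least $1/4$, so it is at least $1/8$ with probability at least $1/8$. Multiplying by the indicator vector of the second group of coordinates shows that $\|\hSig-\Sigma_u\|^2$ is at least $(s\epsilon/2)^2$ times this fraction.

\medskip\noindent\emph{Case 2: $v\ge\varpi/3$.} For an integer $n_0\ge2$, let $\mathcal N$ contain each integer independently with probability $1/n_0$. Put $\zeta_t=(1-\mathrm{dist}(t,\mathcal N)/n_0)_+$, and let $\{\phi_t\}$ be the difference of two independent copies of $\{\zeta_t\}$. This process is stationary, centered and $2n_0$-dependent, with $|\phi_t|\le1$ and $|\phi_{t+h}-\phi_t|\le2\min(1,h/n_0)$. Since $P(\zeta_t=0)\ge1/16$ and $P(\zeta_t\ge1/2)\ge1/2$, its variance is bounded below by an absolute constant.

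Let $\varepsilon_t$ be i.i.d.\ $N(0,I)$, with $\phi$, $f$ and $\varepsilon$ independent. Fix a set $\mathcal S$ of size $s$, put $a=\sqrt v/2$, and consider
\[
y_t=\one f_t+a\phi_t\one_{\mathcal S}f_t+\varepsilon_t .
\]
Conditionally on $\phi$, this is a model in $\mathcal P(m,v)$ with loadings $\one+a\phi_t\one_{\mathcal S}$ and $\Sigma_u=I$. Unconditionally, it is a model with constant loadings and errors $u_t=a\phi_t\one_{\mathcal S}f_t+\varepsilon_t$. These errors are uncorrelated with $f_t$, and $\Sigma_u=I+a^2E\phi_1^2\,\one_{\mathcal S}\one_{\mathcal S}'$. With $n_0=2$, the second model satisfies Assumption \ref{a3} for large $M$. The same law of the data thus arises from two values of $\Sigma_u$ at distance at least $csv$. In one of the models, the error is at least half this distance with probability at least $1/2$.

For part (ii), take $n_0=\ell_T$. Then $a|\phi_{t+h}-\phi_t|\le\sqrt v\,(h/\ell_T)^\beta=(h/T)^\beta$, so (\ref{holder}) holds. It remains to check mixing in the second model. Clearly $\alpha(h)=0$ for $h>2\ell_T$. For smaller $h$, fix a date $t$ and set $\phi$ to zero on the next $2\ell_T$ dates. This makes the past and the future of $t$ independent. The Kullback--Leibler divergence between the original and modified laws of $\{f,u\}$ is at most $\ell_Tsa^2\le\ell_TT^{-c_0}$. By Pinsker's inequality, $\alpha(h)\le3(\ell_TT^{-c_0})^{1/2}$. For large $M$ this is at most $M\exp\{-(2\ell_T)^{r_2}/M\}$.

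\medskip\noindent\emph{Case 3: $\tau_0=(mp)^{-1/(2-q)}\ge\varpi/3$.} Let $\epsilon=\tau_0/4$. Since $s\le m\tau_0^{-q}/4$, we have $4\epsilon\sqrt{sp}\le1/2$. Let $c_t=\cos\{\pi(t-1/2)/T\}$, which has time average $0$ and mean square $1/2$. For a set $\mathcal S$ of size $s$, put
\[
B_t=\one_{\mathcal S^c}+c_t\one_{\mathcal S},\qquad \widetilde B_t=\one_{\mathcal S^c}+(1+\epsilon)c_t\one_{\mathcal S}.
\]
The entries of both paths change by at most $2\pi h/T$ over $h$ dates. So they satisfy (\ref{holder}), and also Assumption \ref{a4} when $v\ge1/T$.

Consider two Gaussian models that are independent over time. The first has loadings $\widetilde B_t$ and error covariance $I$. The second has loadings $B_t$ and error covariance
\[
I+\widetilde B_t\widetilde B_t'-B_tB_t'
=I+(2\epsilon+\epsilon^2)c_t^2\one_{\mathcal S}\one_{\mathcal S}'+\epsilon c_t(\one_{\mathcal S}\one_{\mathcal S^c}'+\one_{\mathcal S^c}\one_{\mathcal S}'),
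\]
which is within $4\epsilon\sqrt{sp}\le1/2$ of $I$ in the spectral norm. The two models give the data the same law. Their targets are $I$ and $I+(\epsilon+\epsilon^2/2)\one_{\mathcal S}\one_{\mathcal S}'$, at distance at least $s\epsilon$. This completes parts (i) and (ii).

For part (iii), repeat the argument with $\omega$ in place of $\varpi$. Only Cases 1 and 2 arise, and their models have stationary $\{f_t,u_t\}$ and $\|\Sigma_u\|_1\le2$. \qed

\subsection{Proof of Theorem \ref{t3}}

Let $\eta_t=p^{-1}\|S_{J_t}-B_tB_t'\|$. Lemma \ref{l1} and the first bound in (\ref{window}) give
\[
T^{-1}\sum_tE\eta_t\le C\{h^{-1/2}+V(h)^{1/2}+p^{-1}\}.
\]
Since $1/p\le C\epsilon_T$, it suffices to prove that $\|\hSig_t^{-1}-\Sigma_t^{-1}\|\le C(\epsilon_T+\eta_t+1/p)$ on the event of Theorem \ref{t1}. On this event both inverses have norm at most $2M$, so we may assume that $\eta_t<1/(2M)$.

By the theorems of Weyl and Davis--Kahan, the low-rank parts of $\Sigma_t$ and $\hSig_t$ can be written as $\Xi\Lambda\Xi'$ and $\widehat\Xi\widehat\Lambda\widehat\Xi'$ with the following properties. The matrices $\Xi$ and $\widehat\Xi$ have $K$ orthonormal columns, and $\|\widehat\Xi-\Xi\|\le C\eta_t$. The symmetric matrices $\Lambda$ and $\widehat\Lambda$ have eigenvalues at least $p/(2M)$. The Woodbury identity reads
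\[
(U+\Xi\Lambda\Xi')^{-1}=U^{-1}-U^{-1}\Xi(\Lambda^{-1}+\Xi'U^{-1}\Xi)^{-1}\Xi'U^{-1}.
\]
When the eigenvalues of $U$ lie in $[1/(2M),2M]$, the right side is Lipschitz in $(U,\Xi,\Lambda^{-1})$. Apply this with $U=\Sigma_u$ and $U=\hSig_u$, noting that $\|\widehat\Lambda^{-1}-\Lambda^{-1}\|\le4M/p$. \qed

\begin{thebibliography}{99}

\bibitem{bco} \textsc{Barigozzi, M., Cho, H.} and \textsc{Owens, D.} (2024). FNETS: factor-adjusted network estimation and forecasting for high-dimensional time series. \textit{J. Bus. Econom. Statist.} \textbf{42}. arXiv:2201.06110.

\bibitem{bpsw} \textsc{Bates, B., Plagborg-M{\o}ller, M., Stock, J.} and \textsc{Watson, M.} (2013). Consistent factor estimation in dynamic factor models with structural instability. \textit{J. Econometrics} \textbf{177}, 289--304.

\bibitem{bl} \textsc{Bickel, P.} and \textsc{Levina, E.} (2008). Covariance regularization by thresholding. \textit{Ann. Statist.} \textbf{36}, 2577--2604.

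\bibitem{bu} \textsc{Burkholder, D.} (1988). Sharp inequalities for martingales and stochastic integrals. \textit{Ast\'erisque} \textbf{157--158}, 75--94.

\bibitem{cz} \textsc{Cai, T.} and \textsc{Zhou, H.} (2012). Optimal rates of convergence for sparse covariance matrix estimation. \textit{Ann. Statist.} \textbf{40}, 2389--2420.

\bibitem{ck} \textsc{Chang, W.} and \textsc{Kuchibhotla, A. K.} (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.

\bibitem{flm} \textsc{Fan, J., Liao, Y.} and \textsc{Mincheva, M.} (2013). Large covariance estimation by thresholding principal orthogonal complements. \textit{J. R. Stat. Soc. B} \textbf{75}, 603--680. arXiv:1201.0175.

\bibitem{flw} \textsc{Fan, J., Liu, H.} and \textsc{Wang, W.} (2018). Large covariance estimation through elliptical factor models. \textit{Ann. Statist.} \textbf{46}, 1383--1414.

\bibitem{fyz} \textsc{Fan, J., Yan, Y.} and \textsc{Zheng, Y.} (2024). When can weak latent factors be statistically inferred? arXiv:2407.03616.

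\bibitem{fwyz} \textsc{Fan, Q., Wu, R., Yang, Y.} and \textsc{Zhong, W.} (2024). Time-varying minimum variance portfolio. \textit{J. Econometrics} \textbf{239}, 105339.

\bibitem{ho} \textsc{Hoeffding, W.} (1963). Probability inequalities for sums of bounded random variables. \textit{J. Amer. Statist. Assoc.} \textbf{58}, 13--30.

\bibitem{jr} \textsc{Jacod, J.} and \textsc{Rosenbaum, M.} (2013). Quarticity and other functionals of volatility: efficient estimation. \textit{Ann. Statist.} \textbf{41}, 1462--1484.

\bibitem{kv} \textsc{Kong, W.} and \textsc{Valiant, G.} (2018). Estimating learnability in the sublinear data regime. \textit{Advances in Neural Information Processing Systems} \textbf{31}.

\bibitem{ko} \textsc{Kong, X.-B.} (2018). On the systematic and idiosyncratic volatility with large panel high-frequency data. \textit{Ann. Statist.} \textbf{46}, 1077--1108.

\bibitem{li} \textsc{Liao, Y.} (2016). A note on choosing the threshold for large covariance estimations in factor models. arXiv:1608.08318.

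\bibitem{mc} \textsc{McLeish, D.} (1975). A maximal inequality and dependent strong laws. \textit{Ann. Probab.} \textbf{3}, 829--839.

\bibitem{nr} \textsc{Newey, W.} and \textsc{Robins, J.} (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.

\bibitem{rltv} \textsc{Robins, J., Li, L., Tchetgen, E.} and \textsc{van der Vaart, A.} (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \textit{IMS Collections} \textbf{2}, 335--421.

\bibitem{sw} \textsc{Su, L.} and \textsc{Wang, X.} (2017). On time-varying factor models: estimation and testing. \textit{J. Econometrics} \textbf{198}, 84--101.

\bibitem{wpll} \textsc{Wang, H., Peng, B., Li, D.} and \textsc{Leng, C.} (2021). Nonparametric estimation of large covariance matrices with conditional sparsity. \textit{J. Econometrics} \textbf{223}, 53--72.

\bibitem{wbcl} \textsc{Wang, L., Brown, L., Cai, T.} and \textsc{Levine, M.} (2008). Effect of mean on variance function estimation in nonparametric regression. \textit{Ann. Statist.} \textbf{36}, 646--664.

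\end{thebibliography}
\end{document}
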